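\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\e}{{\boldsymbol{e}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Mp}{\mathrm{Mp}_2}
\newcommand{\Mat}{\mathrm{Mat}}
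\newcommand{\sgn}{\mathrm{sgn}}

\title{The Algebra of Hecke Operators on Vector-Valued\\ Modular Forms at Bad Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebra generated by the Hecke operators $\cH_{p^{2l}}$ of Bouchard, Creutzig and Joshi on vector-valued modular forms for the Weil representation. The even lattice, the weight and the prime $p$ are arbitrary. We first prove a closed three-term recursion, which shows that $\cH_{p^2}$ and $\cH_{p^4}$ generate the algebra. We then decide exactly when the operators commute, and when the recursion has scalar coefficients; this answers a question of Stein. For symmetric forms both happen if and only if the lattice is maximal at $p$. Finally, we identify the algebra with a product of finitely many complex matrix algebras and an explicit order in a matrix algebra over a polynomial ring. The sizes of the matrices are computed from the Watson transforms of the lattice. The results apply equally to the Hecke operators of Bruinier and Stein.
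\end{abstract}

\section{Introduction}

Much of the usefulness of Hecke operators comes from the relations between them. For scalar-valued modular forms, a three-term recursion expresses all the operators at a prime in terms of a single one, and this leads to eigenbases and Euler products.

Vector-valued modular forms for the Weil representation of an even lattice $L$ occur as inputs of Borcherds products and as generating functions of BPS states. Hecke operators on them were defined by Bruinier and Stein \cite{BS} using double cosets, and by Bouchard, Creutzig and Joshi \cite{BCJ} using Siegel theta functions. At primes not dividing the level they behave as in the scalar case. For an arbitrary prime, \cite[Theorem~4.12]{BCJ} gives the relation
\begin{gather}\label{eq:old}
\cH_{p^{2l}}=\mathcal P_{p^{2l-2}}\circ\cH_{p^2}\circ\cH_{p^{2l-2}}\circ\mathcal U_{p^{2l-2}}-p^{w+\bar w-1}\cH_{p^{2l-2}}-p^{2(w+\bar w-1)}\cH_{p^{2l-4}},
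\end{gather}
where $(w,\bar w)$ is a shift of the weight, and $\mathcal U$ and $\mathcal P$ are scaling and projection operators. The product in \eqref{eq:old} is taken on modular forms for the rescaled lattice $L(p^{2l-2})$, so the relation does not close on the forms for $L$. Stein \cite[Remark~6]{St2} pointed out that it yields no evident recursion for eigenvalues and no proof of commutativity. He asked under which conditions a formula without $\mathcal U$ and $\mathcal P$ exists.

In this paper we give such a formula for every lattice and every prime, and we use the method of proof to find the whole algebra.

\subsection{Summary of results}

Let $L$ be a non-degenerate even lattice of rank $d$ and signature $(b^+,b^-)$, with quadratic form $q$ and discriminant form $A=L'/L$. Let $M=M_{v,\bar v,L}$ be the space of real analytic functions that are vector-valued modular of weight $(v,\bar v)$ and type $\rho_L$. Its elements satisfy $\psi_{-\lambda}=\eta\psi_\lambda$, where
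\begin{gather*}
\eta=(-1)^{v-\bar v-\sgn(L)/2},\qquad \sgn(L)=b^+-b^-.
\end{gather*}
We assume that the exponent is an integer, since otherwise $M=0$. Fix a prime $p$, let $A_p$ be the $p$-part of $A$, and put
\begin{gather*}
\kappa=v+\bar v,\qquad c=p^{\kappa+d/2-2},\qquad B=\{\mu\in A \mid p\mu=0,\ pq(\mu)=0\},\\
\sigma=p^{1-d}\,\#\{x\in L/pL\mid q(x)\equiv0 \bmod p\}-1,\qquad \nu=p^{1-d}|B|.
\end{gather*}

\subsubsection{A closed recursion}

Define an endomorphism $\cN$ of $\C[A]$ by
\begin{gather}\label{eq:N}
\cN e_\lambda=1_{B^\perp}(\lambda)\,e_\lambda+\frac{p}{|B|}\sum_{\substack{\mu\in B\\ q(\lambda+\mu)=q(\lambda)}}e_{\lambda+\mu}.
\end{gather}
It commutes with $\rho_L$, and so acts on $M$. We prove (Theorem~\ref{t:rec}) that for all $l\geq2$,
\begin{gather}\label{eq:main}
\cH_{p^{2l}}=\big(\cH_{p^2}-c(1+\sigma)\big)\cH_{p^{2l-2}}-c^2\nu(\cN-1)\cH_{p^{2l-4}}+c^l(1+\sigma-\nu).
\end{gather}
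Every operator in this formula acts on $M$. In particular, the unital algebra $\fH_p\subseteq\mathrm{End}(M)$ generated by all the $\cH_{p^{2l}}$ is generated by $\cH_{p^2}$ and $\cH_{p^4}$.

\subsubsection{Commutativity}

We show (Theorem~\ref{t:comm}) that $\fH_p$ is commutative if and only if
\begin{itemize}\itemsep=0pt
\item $A_p$ is anisotropic, that is, $L$ is maximal at $p$; or
\item $\eta=-1$ and $2p^2A=0$.
\end{itemize}
The same condition characterizes the existence of a three-term recursion with scalar coefficients for the Bruinier--Stein operators. When it fails, the operators fail to commute on holomorphic cusp forms of every weight greater than $12p(p+1)+2$. If $\eta=1$, they fail to commute on holomorphic modular forms of every weight greater than $2$ (Proposition~\ref{p:eis}).

\subsubsection{The structure of the Hecke algebra}

Our main result (Theorem~\ref{t:structure}) is an isomorphism
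\begin{gather*}
\fH_p\cong\fO\times\prod_{j,\pm}\Mat_{D_j^\pm}(\C),
\end{gather*}
where the product is finite and $\fO$ is an explicit order in $\Mat_D(\C[\zeta])$. The sizes $D$ and $D_j^\pm$, and the list of factors that occur, are computed from a finite sequence of quadratic spaces over $\F_p$ attached to $L$.

If $\eta=1$, then all but finitely many simple $\fH_p$-modules have dimension $D$, and such modules occur in the cusp forms of every large weight. If $p$ is odd and $A_p$ has exponent $p^n$, then $D\leq2^n$, and this bound is attained. For cyclic $A_p$ one has $D=\lfloor n/2\rfloor+1$. We also show that from an explicit index on, the classical recursion holds with a central operator as its coefficient (Corollary~\ref{c:central}).

\subsection{Comparison to earlier work}

Bruinier and Stein \cite{BS} proved commutativity away from the level. In their introduction they remark that the local algebra at a prime dividing the level is more complicated, and is non-commutative in general. Explicit formulae for the operators at odd bad primes are given in \cite{St1,BCJ,St2}. The operators at bad primes are used by M\"uller \cite{Mu} for the basis problem, and by Metzler \cite{Me} for symmetric square type $L$-series.

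The maximal case has been studied before. For even rank, odd level and anisotropic $A_p$, Stein \cite{St3} proved a Satake isomorphism for a subalgebra of a vector-valued spherical Hecke algebra. Local Hecke algebras of Jacobi groups for maximal lattices appear in work of Shintani, Murase and Sugano; see \cite{Mur,Su}. We therefore do not claim commutativity for maximal lattices as new. Our contribution is the recursion, the exact criterion and the structure theorem, with no hypothesis on $L$ or $p$.

The proofs borrow several ideas. Pairing with Siegel theta functions comes from \cite{BCJ}. The passage from a quadratic relation on the edges of a tree to a three-term recursion is familiar from the Ihara--Bass formula \cite{Ba}. Quadratic relations of Iwahori--Hecke type for the Weil representation occur in \cite{GS,Wo}. The lattice transformation that we iterate is Watson's \cite{Wa}, and Lemma~\ref{l:two} is an algebraic form of Halmos's analysis of two projections \cite{Ha}.

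\subsection{Outline}

Section~\ref{s:pre} fixes notation for modular forms, lattices and theta functions. In Section~\ref{s:tree} we realize the Hecke operators faithfully on the Bruhat--Tits tree. Section~\ref{s:rel} contains the recursion and the commutativity criterion, and Section~\ref{s:alg} the structure theorem. All three rest on one quadratic relation, which is derived in Appendix~\ref{a:der}.

\section{Preliminaries}\label{s:pre}

\subsection{Vector-valued modular forms and Hecke operators}

Write $\e(x)=\exp(2\pi{\rm i}x)$. The Weil representation of $\Mp(\Z)$ on $\C[A]$ is given on the standard generators by
\begin{gather*}
\rho_L(T)e_\lambda=\e(q(\lambda))e_\lambda,\qquad \rho_L(S)e_\lambda=\frac{\e(-\sgn(L)/8)}{\sqrt{|A|}}\sum_{\mu\in A}\e(-(\lambda,\mu))e_\mu.
\end{gather*}
For $\psi\colon\mathbb H\to\C[A]$ and $(g,\phi)\in\Mp(\Z)$, put
\begin{gather*}
\psi|(g,\phi)=\phi^{-2v}\bar\phi^{-2\bar v}\rho_L(g,\phi)^{-1}\psi(g\tau).
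\end{gather*}
Then $M$ is the space of invariant real analytic functions. As in \cite{BCJ}, no growth condition is imposed. Elements of $M$ take values in the $\eta$-eigenspace $\C[A]^\eta$ of $e_\lambda\mapsto e_{-\lambda}$.

By \cite[Proposition~4.8]{BCJ}, the operator $\cH_{n^2}\colon M\to M$ has components
\begin{gather}\label{eq:H}
\cH_{n^2}[\psi]_\lambda(\tau)=n^{2\kappa-2}\sum_{kk'=n^2}(k')^{-\kappa-d/2}\sum_{s=0}^{k'-1}\sum_\gamma\e(-sk'q(\gamma))\,\psi_{k'\gamma}\Big(\frac{k\tau+s}{k'}\Big),
\end{gather}
where $\gamma$ runs over the classes in $(L\otimes\Q)/L$ with $k'\gamma\in A$ and $n\gamma=\lambda$. It is convenient to define $H_0=1,H_1,H_2,\dots$ by
\begin{gather}\label{eq:Hl}
\cH_{p^{2l}}=c^l(H_0+H_1+\dots+H_l).
\end{gather}
We will see that $c^lH_l$ is the Bruinier--Stein operator $T^{\rm(BS)}_{p^{2l}}$.

\begin{lem}\label{l:interp}
Let $\tau_1,\dots,\tau_r\in\mathbb H$ be non-elliptic and pairwise inequivalent under $\SL(\Z)$. Some $\psi\in M$ takes arbitrarily prescribed values in $\C[A]^\eta$ at these points. If $\bar v=0$ and $v>12r+2$, then $\psi$ can be chosen to be a holomorphic cusp form.
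\end{lem}

\begin{proof}
We start with the second claim. By Serre duality on the modular curve, the obstructions to interpolation are meromorphic forms of weight $2-v$ for the dual representation. They have at most simple poles on the orbits of the $\tau_i$, and are holomorphic elsewhere and at the cusp. Multiply such a form by a non-zero scalar modular form of weight $12r$ vanishing at the $\tau_i$. The result is holomorphic of negative weight, hence zero.

For the first claim, interpolate in weight $(v-\bar v+12n,0)$ with $n$ large, and multiply by the nowhere vanishing function $\mathrm{Im}(\tau)^{-\bar v}\Delta(\tau)^{-n}$.
\end{proof}

\subsection{The Watson transforms of a lattice}\label{s:watson}

Let $V=L\otimes\Q$ and $Q_j=p^jq$. Define lattices $L_j\subset V$, for $j\geq-1$, by $L_{-1}=pL$ and
\begin{gather*}
L_{j+1}=\{x\in p^{-1}L_j\mid p^j(x,L_j)\subseteq\Z,\ Q_{j+1}(x)\in\Z\}.
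\end{gather*}
Then $Q_j$ is integral on $L_j$, and the definition gives
\begin{gather}\label{eq:incl}
L_0=L,\qquad L_1/L=B,\qquad L_j\subseteq pL_{j+2}\subseteq L_{j+1}\subseteq p^{-1}L_j.
\end{gather}
The group $pL_{j+1}/pL_j$ consists of the vectors of $L_j/pL_j$ that are isotropic for $Q_j \bmod p$ and orthogonal to the whole space. Hence
\begin{gather*}
V_j=(L_j/pL_{j+1},\ Q_j\bmod p)
\end{gather*}
is a quadratic space over $\F_p$ with no non-zero vector of this kind. Let $n_j=\dim V_j$. Put $\epsilon_j=0$ if $n_j$ is odd. For even $n_j$, put $\epsilon_j=1$ if $V_j$ is a (possibly empty) sum of hyperbolic planes, and $\epsilon_j=-1$ otherwise. The standard count of zeros of a quadratic form, valid also for $p=2$, gives
\begin{gather}\label{eq:sigma}
\sigma_j:=p^{1-n_j}\#\{x\in V_j\mid Q_j(x)=0\}-1=\epsilon_j(p-1)p^{-n_j/2}.
\end{gather}
With $\nu_j=p^{1-n_j}$, the roots of $X^2-\sigma_jX-\nu_j$ are
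\begin{gather*}
a_j^\pm=\pm p^{(1-n_j\pm\epsilon_j)/2}.
\end{gather*}
Note that $\sigma_0=\sigma$ and $\nu_0=\nu$. Also $V_{-1}=0$, so $a_{-1}^+=p$ and $a_{-1}^-=-1$.

The lattices $L\subseteq pL_2\subseteq p^2L_4\subseteq\cdots$ are even, so they lie in $L'$ and the chain stabilizes. Let $J$ be the least $j\geq-1$ with $pL_{j+2}=L_j$. Since $[pL_{j+2}:L_j]=p^{d-n_j-n_{j+1}}$, it is also the least $j$ with $n_j+n_{j+1}=d$. Finally, put
\begin{gather}\label{eq:r}
G_j=L_{j+1}'/p^jL_j,\qquad r_j=\tfrac12\big(|G_j|+\eta|G_j[2]|\big).
\end{gather}
Here duals are taken with respect to $(\cdot,\cdot)$, and $G_j[2]$ is the $2$-torsion subgroup.

\begin{Rem}\label{r:odd}
Let $p$ be odd, and write $L\otimes\Z_p=\bigoplus_iK_i(p^i)$ with $K_i$ unimodular. Each Watson step sends the scale $1$ to $p$, and divides every other scale by $p$. So $V_j$ is the sum of the $K_i/pK_i$ with $i\leq j$ and $i\equiv j\bmod2$, and $A_p$ has exponent $p^{J+1}$.
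\end{Rem}

\subsection{Siegel theta functions and Heisenberg operators}

Let $\cS$ be the space of functions $V\to\C$ that are supported on some lattice and periodic under some lattice. We identify $e_\lambda$ with the characteristic function of $\lambda+L$, and give $\cS$ the $L^2$ inner product for which these are unit vectors. Let $\cS^\eta$ be the subspace of functions of parity $\eta$.

For $z=(x,y)\in V^2=V\otimes\Q^2$, define a unitary operator on $\cS$ by
\begin{gather*}
(W(z)\varphi)(\lambda)=\e((\lambda-y/2,x))\,\varphi(\lambda-y).
\end{gather*}
These operators satisfy
\begin{gather}\label{eq:heis}
W(z)W(z')=\e\big(\tfrac12\omega(z,z')\big)W(z+z'),\qquad \omega(x\otimes u,x'\otimes u')=(x,x')\det(u,u').
\end{gather}
For a lattice $N\subset V$ and $u\in\Q^2$, let $\Pi(N,u)$ be the average of the operators $W(x\otimes u)$ over $x\in N$. On any given vector this is an average over a finite group. Thus $\Pi(N,u)$ is an orthogonal projection, and it preserves $\cS^\eta$.

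Let $\Lambda=\langle u_1,u_2\rangle\subset\Q^2$ be a lattice with $\det(u_1,u_2)\,q(N)\subseteq\Z$. By \eqref{eq:heis}, the operators $W(x\otimes u)$ with $x\in N$ and $u\in\Lambda$ commute, and they lie in the group generated by those with $u\in\{u_1,u_2\}$. The projection onto their common fixed space is therefore
\begin{gather*}
P(N,\Lambda)=\Pi(N,u_1)\Pi(N,u_2).
\end{gather*}
If $\Lambda$ has covolume $1$, we write $P_\Lambda=P(L,\Lambda)$. The projection $P_{\Z^2}$ restricts a function to $L'$ and averages it over $L$, so its image is $\C[A]$.

Choose an orthogonal splitting $\lambda=\lambda_++\lambda_-$ of $V\otimes\mathbb R$ into positive and negative definite parts. For $\varphi\in\cS$ and $Z=(\alpha,\beta)\in(V\otimes\mathbb R)^2$, put
\begin{gather*}
\Theta[\varphi](\tau,Z)=\sum_{\lambda\in V}\varphi(\lambda)\,\e\big({-}\bar\tau q((\lambda+\beta)_+)-\tau q((\lambda+\beta)_-)+(\lambda+\beta/2,\alpha)\big).
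\end{gather*}
For fixed $\tau$, this function determines $\varphi$, by Fourier expansion in $\alpha$. For $\psi\colon\mathbb H\to\C[A]$, let $F_\psi(\tau,Z)=\Theta[\psi(\tau)](\tau,Z)$. This is the pairing $\langle\psi,\Theta_L\rangle$ of \cite{BCJ}.

Let $\mathsf j(g,\tau)$ be the usual automorphy factor, and regard $Z$ as a column vector. For $g\in\SL(\Q)$ and $z\in V^2$, define
\begin{gather*}
(F|g)(\tau,Z)=\mathsf j(g,\tau)^{-(v-\bar v-\sgn(L)/2)}|\mathsf j(g,\tau)|^{-2\bar v-b^+}F(g\tau,gZ),\\
(W(z)F)(\tau,Z)=\e\big({-}\tfrac12\omega(z,Z)\big)F(\tau,Z+z).
\end{gather*}
Direct substitution gives
\begin{gather}\label{eq:equiv}
W(z)\Theta[\varphi]=\Theta[W(z)\varphi],\qquad (W(z)F)|g=W(g^{-1}z)(F|g).
\end{gather}
So the projections $P(N,\Lambda)$ act on the functions $F_\psi|g$, and slashing by $g$ carries $P(N,\Lambda)$ to $P(N,g^{-1}\Lambda)$. For $h=\begin{psmallmatrix}a&b\\0&1/a\end{psmallmatrix}\in\SL(\Q)$ with $a>0$, substitution also gives
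\begin{gather}\label{eq:Omega}
F_\psi|h=a^{\kappa+d/2}\,\Theta[\Omega_h\psi(h\tau)],\qquad(\Omega_h\varphi)(a\lambda):=\e(-ab\,q(\lambda))\varphi(\lambda).
\end{gather}
The operator $\Omega_h$ is invertible, preserves parity, and satisfies $\Omega_hW(z)=W(h^{-1}z)\Omega_h$. Finally, Borcherds's transformation law for Siegel theta functions \cite[Theorem~4.1]{Bo} says that
\begin{gather}\label{eq:borch}
F_\psi|g=F_{\psi|(g,\phi)}\qquad\text{for all }(g,\phi)\in\Mp(\Z).
\end{gather}

\section{Hecke operators on the tree}\label{s:tree}

\subsection{Operators on edges}

Consider chains $\Lambda_\bullet=(\Lambda_j)_{j\in\Z}$ of lattices in $\Q^2$ such that $\Lambda_j$ has covolume $p^j$ and
\begin{gather*}
\Lambda_j[1/p]=\Z[1/p]^2,\qquad\Lambda_{j+1}\subset\Lambda_j,\qquad\Lambda_{j+2}=p\Lambda_j.
\end{gather*}
These are the edges of the $(p+1)$-regular Bruhat--Tits tree \cite{Se}. The edge $\Lambda_\bullet$ joins the even vertex $\Lambda_0$ to the odd vertex $\Lambda_1$. The even vertices on a geodesic of length $2l$ between even vertices have the form $\langle p^iu_1,p^{-i}u_2\rangle$, $0\leq i\leq l$.

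\begin{Def}
On functions $\xi$ from the set of edges to $\cS^\eta$, define for $j\geq-1$
\begin{gather*}
(P_j\xi)(\Lambda_\bullet)=P(L_j,\Lambda_j)\xi(\Lambda_\bullet),\qquad(s_j\xi)(\Lambda_\bullet)=\sum_{\substack{\Lambda'_\bullet\neq\Lambda_\bullet\\ \Lambda'_j=\Lambda_j}}\xi(\Lambda'_\bullet),\\
E_j=P_jP_{j+1},\qquad t_j=P_js_{j+1}P_j.
\end{gather*}
\end{Def}

These operators have finite range, so they are determined by their action on finitely supported functions. Adjoints will refer to the $\ell^2$ inner product on such functions.

Clearly $s_{j+2}=s_j$, and $P_j$ commutes with $s_j$. Since $p^j(L_j,L_{j+1})\subseteq\Z$, it also commutes with $P_{j+1}$. By \eqref{eq:incl} we have $P_{j+2}\leq P_j$. Thus $t_j$ is self-adjoint, and the $E_j$ form a decreasing sequence of orthogonal projections. Moreover $E_{-1}=P_0$, and $E_{J+1}=E_J$ because $P_{J+2}=P_J$.

The following proposition is the key computation. It is proved in Appendix~\ref{a:der}.

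\begin{Prop}\label{p:quad}
For all $j\geq-1$,
\begin{gather*}
t_j=E_jt_jE_j,\qquad t_j^2=\sigma_jt_j+\nu_jE_j.
\end{gather*}
\end{Prop}

It follows that $t_{-1}=P_0s_0$, and that
\begin{gather}\label{eq:compress}
E_{j+1}t_jE_{j+1}=P_{j+1}P_{j+2}s_{j+1}P_{j+2}P_{j+1}=t_{j+2}.
\end{gather}
We also get a decomposition into orthogonal projections
\begin{gather*}
E_j=\pi_j^++\pi_j^-,\qquad\pi_j^\pm=\frac{t_j-a_j^\mp E_j}{a_j^\pm-a_j^\mp}.
\end{gather*}
Put $\pi=\pi_{-1}^+=P_0(1+s_0)/(p+1)$. Its image $\cM$ consists of the functions $\xi$ of the even vertex $\Lambda=\Lambda_0$ alone such that $\xi(\Lambda)\in P_\Lambda\cS^\eta$. On $\cM$ we define
\begin{gather*}
(\sH_l\xi)(\Lambda)=P_\Lambda\sum_{\mathrm{dist}(\Lambda,\Lambda')=2l}\xi(\Lambda'),\qquad(\sN\xi)(\Lambda)=\sum_{\Lambda_1\subset\Lambda}P(L_1,\Lambda_1)\xi(\Lambda).
\end{gather*}

\begin{lem}\label{l:words}
We have $\sN=(p+1)\pi E_0\pi$, and $\sH_l=(p+1)\pi t_0(s_0t_0)^{l-1}\pi$ for $l\geq1$.
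\end{lem}

\begin{proof}
The first formula restates the definition. The right-hand side of the second is a sum over the geodesics of length $2l$ starting at $\Lambda$, with the projection $P_{\Lambda''}$ inserted at every even vertex $\Lambda''$ on the way. We show that the intermediate projections can be dropped.

Let $\Lambda=\langle u_1,u_2\rangle$ and $\Lambda'=\langle p^lu_1,p^{-l}u_2\rangle$. An intermediate projection has the form $\Pi(L,p^iu_1)\Pi(L,p^{-i}u_2)$ with $0<i<l$. Its first factor is absorbed by $P_\Lambda$, and its second by $P_{\Lambda'}$. So $P_\Lambda P_{\Lambda''}P_{\Lambda'}=P_\Lambda P_{\Lambda'}$, and the claim follows by induction on $l$.
\end{proof}

\subsection{From modular forms to functions on the tree}

Every even vertex can be written as $\Lambda=h^{-1}\Z^2$, with $h$ as in \eqref{eq:Omega}. For $\psi\in M$, the function $F_\Lambda=F_\psi|h$ depends only on $\Lambda$, by \eqref{eq:borch}. So for each $\tau\in\mathbb H$ we obtain an element $\xi_{\psi,\tau}\in\cM$ by setting
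\begin{gather*}
\xi_{\psi,\tau}(\Lambda)=a^{\kappa+d/2}\,\Omega_h\psi(h\tau).
\end{gather*}
Let $R$ be the endomorphism $e_\lambda\mapsto e_{p\lambda}$ of $\C[A]$.

\begin{Prop}\label{p:model}
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The operator $\cN$ commutes with $\rho_L$. We have $\xi_{\cN\psi,\tau}=\sN\xi_{\psi,\tau}$ and $\xi_{H_l\psi,\tau}=\sH_l\xi_{\psi,\tau}$.
\item[\rm(ii)] Let $g$ run over lifts to $\Mp(\Z)$ of representatives of $\Gamma_0(p^{2l})\backslash\SL(\Z)$. Then
\begin{gather}\label{eq:BS}
c^lH_l\psi=p^{2l(\kappa-1)}\sum_g\big(R^l\psi(p^{2l}\tau)\big)\big|g.
\end{gather}
\item[\rm(iii)] A non-commutative polynomial in $\cN$ and the $H_l$ vanishes on $M$ if and only if the same polynomial in $\sN$ and the $\sH_l$ vanishes on $\cM$. If it does not vanish on $\cM$, then it does not vanish on the holomorphic cusp forms of any sufficiently large weight with the given $\eta$.
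\end{enumerate}
\end{Prop}

\begin{proof}
(i) The odd neighbours of $\Z^2$ are the lattices $\Lambda_1=\Z u+p\Z^2$, where $u=(1,0)$ or $u=(s,1)$ with $0\leq s<p$. On $\C[A]$ we have $P(L_1,\Lambda_1)=\Pi(L_1,u)$, because $pL_1\subseteq L$. For $u=(1,0)$ this operator is $e_\lambda\mapsto1_{B^\perp}(\lambda)e_\lambda$. For $u=(s,1)$ it is
\begin{gather*}
e_\lambda\mapsto\frac1{|B|}\sum_{\mu\in B}\e\big(s(q(\lambda+\mu)-q(\lambda))\big)e_{\lambda+\mu}.
\end{gather*}
Since $q(\lambda+\mu)-q(\lambda)\in p^{-1}\Z/\Z$, the sum of these $p+1$ operators is \eqref{eq:N}. Thus, for every function $\psi\colon\mathbb H\to\C[A]$,
\begin{gather}\label{eq:FN}
F_{\cN\psi}=\sum_{\Lambda_1\subset\Z^2}P(L_1,\Lambda_1)F_\psi.
\end{gather}
The group $\SL(\Z)$ permutes the $\Lambda_1$, so \eqref{eq:equiv} and \eqref{eq:borch} show that $\cN$ commutes with $\rho_L$.

Now let $n=p^l$. The even vertices within distance $2l$ of $\Z^2$ are the lattices $h^{-1}\Z^2$, each occurring once, where
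\begin{gather*}
h=\frac1n\begin{pmatrix}k&s\\0&k'\end{pmatrix},\qquad kk'=n^2,\quad0\leq s<k'.
\end{gather*}
For $\gamma\in V$, the value of $\Omega_h\psi(h\tau)$ at $n\gamma$ is $\e(-sk'q(\gamma))\psi_{k'\gamma}(h\tau)$ if $k'\gamma\in L'$, and zero otherwise. This function is periodic under $nL$. So $P_{\Z^2}$ restricts it to $L'$ and averages it over the $n^d$ classes of $L/nL$. We have
\begin{gather*}
c^l\,n^{-d}\,(n/k')^{\kappa+d/2}=n^{2\kappa-2}(k')^{-\kappa-d/2}.
\end{gather*}
Hence $c^lP_{\Z^2}(F_\psi|h)$ corresponds to the term $(k,k',s)$ of \eqref{eq:H}. By \eqref{eq:Hl},
\begin{gather}\label{eq:FH}
F_{H_l\psi}=P_{\Z^2}\sum_{\mathrm{dist}(\Z^2,\Lambda')=2l}F_{\Lambda'}.
\end{gather}
Equations \eqref{eq:FN} and \eqref{eq:FH} prove the two identities in (i) at the vertex $\Z^2$. Slashing them by elements of $\SL(\Z[1/p])$ proves them at every even vertex.

(ii) Take $h=\mathrm{diag}(n,1/n)$. The vertices in \eqref{eq:FH} are the $(hg)^{-1}\Z^2$, with $g$ as in the statement. Slashing by $g$ commutes with $P_{\Z^2}$, and $c^lP_{\Z^2}(F_\psi|h)$ corresponds to $n^{2\kappa-2}R^l\psi(n^2\tau)$. Now apply \eqref{eq:borch}.

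(iii) Vanishing on $\cM$ implies vanishing on $M$, by (i). Conversely, let $Y$ be a polynomial with $(Y\xi)(\Lambda)\neq0$ for some $\xi\in\cM$ and some $\Lambda$. This value depends only on the values of $\xi$ at finitely many vertices $h_i^{-1}\Z^2$.

Choose a transcendental $\tau\in\mathbb H$. Its stabilizer in $\SL(\Q)$ is $\pm1$, so the points $h_i\tau$ are non-elliptic and pairwise inequivalent. The map $\Omega_{h_i}$ sends $\C[A]^\eta$ onto $P_{h_i^{-1}\Z^2}\cS^\eta$. By Lemma~\ref{l:interp} there is therefore a $\psi\in M$ such that $\xi_{\psi,\tau}$ agrees with $\xi$ at these vertices, and in large holomorphic weight $\psi$ can be a cusp form. Then $Y\psi\neq0$.
\end{proof}

\begin{Rem}
For holomorphic forms, the right-hand side of \eqref{eq:BS} is the definition of $T^{\rm(BS)}_{p^{2l}}$ in \cite[Section~5]{BS}. So $T^{\rm(BS)}_{p^{2l}}=c^lH_l$ for every prime, including $p=2$. For odd $p$ this is the comparison made in \cite[Section~5]{BCJ}, where \eqref{eq:H} is first restricted to primitive matrices. We use the notation $T^{\rm(BS)}_{p^{2l}}=c^lH_l$ on all of $M$.
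\end{Rem}

\section{Algebraic relations}\label{s:rel}

\subsection{The recursion}

\begin{Th}\label{t:rec}
For every even lattice $L$ and every prime $p$, the following relations hold on $M$:
\begin{gather}\label{eq:rec}
H_2=(H_1-\sigma)H_1-\nu\cN,\qquad H_{l+1}=(H_1-\sigma)H_l-\nu(\cN-1)H_{l-1}\quad(l\geq2).
\end{gather}
Equivalently,
\begin{gather}\label{eq:gen}
\sum_{l\geq0}\cH_{p^{2l}}X^l=\frac{1+c\sigma X-c^2\nu X^2}{1-cX}\Big(1-\big(\cH_{p^2}-c(1+\sigma)\big)X+c^2\nu(\cN-1)X^2\Big)^{-1},
\end{gather}
and \eqref{eq:main} holds for all $l\geq2$. The algebra $\fH_p$ is generated by $\cH_{p^2}$ and $\cN$, and also by $\cH_{p^2}$ and $\cH_{p^4}$.
\end{Th}

\begin{proof}
By Proposition~\ref{p:model} we may work on $\cM$. Recall that $(p+1)\pi=P_0(1+s_0)$. For $l\geq1$, Lemma~\ref{l:words} and Proposition~\ref{p:quad} give
\begin{align*}
\sH_1\sH_l&=(p+1)\pi t_0(1+s_0)t_0(s_0t_0)^{l-1}\pi\\
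&=\sH_{l+1}+\sigma\sH_l+\nu(p+1)\pi E_0(s_0t_0)^{l-1}\pi.
\end{align*}
For $l=1$ the last term is $\nu\sN$. For $l\geq2$ it is $\nu(\sN-1)\sH_{l-1}$, because
\begin{gather*}
\sN\sH_{l-1}=(p+1)\pi E_0(1+s_0)t_0(s_0t_0)^{l-2}\pi=\sH_{l-1}+(p+1)\pi E_0(s_0t_0)^{l-1}\pi.
\end{gather*}
This proves \eqref{eq:rec}, which says that
\begin{gather*}
\big(1-(H_1-\sigma)X+\nu(\cN-1)X^2\big)\sum_{l\geq0}H_lX^l=1+\sigma X-\nu X^2.
\end{gather*}
Replacing $X$ by $cX$ and dividing by $1-cX$ gives \eqref{eq:gen}. For $l\geq2$, the coefficient of $X^l$ in the scalar factor of \eqref{eq:gen} is $c^l(1+\sigma-\nu)$, and \eqref{eq:main} follows. The statement on generators follows from \eqref{eq:rec}, as $\nu\neq0$.
\end{proof}

\subsection{Commutativity}

Let $I=\{\mu\in B\mid q(\mu)=0\}$. Then $A_p$ is anisotropic if and only if $I=\{0\}$.

\begin{Th}\label{t:comm}
The following statements about operators on $M$ are equivalent.
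\begin{enumerate}\itemsep=0pt
\item[\rm(a)] The operators $\cH_{p^{2l}}$, $l\geq0$, commute.
\item[\rm(b)] The operators $\cH_{p^2}$ and $\cH_{p^4}$ commute.
\item[\rm(c)] For every $l\geq3$, the product $H_1H_{l-1}$ is a $\C$-linear combination of $H_l$, $H_{l-1}$ and $H_{l-2}$.
\item[\rm(d)] Either $A_p$ is anisotropic, or $\eta=-1$ and $2p^2A=0$.
\end{enumerate}
If $A_p$ is anisotropic, then for $l\geq3$,
\begin{gather}\label{eq:aniso}
T^{\rm(BS)}_{p^{2l}}=\big(T^{\rm(BS)}_{p^2}-c\sigma\big)T^{\rm(BS)}_{p^{2l-2}}-p^{2\kappa-2}\,T^{\rm(BS)}_{p^{2l-4}}.
\end{gather}
If {\rm(d)} fails, $\bar v=0$ and $v>12p(p+1)+2$, then $\cH_{p^2}$ and $\cH_{p^4}$ do not commute on holomorphic cusp forms.
\end{Th}

\begin{proof}
By Theorem~\ref{t:rec}, each of (a) and (b) is equivalent to $[\cN,H_1]=0$. Since $pA\subseteq B^\perp$ and $pB=0$, the definition \eqref{eq:N} gives
\begin{gather}\label{eq:NR}
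\cN Re_\lambda=e_{p\lambda}+\frac p{|B|}\sum_{\mu\in I}e_{p\lambda+\mu},\qquad R\cN e_\lambda\in\C e_{p\lambda}.
\end{gather}

(d)$\Rightarrow$(c). If $I=\{0\}$, then $\cN R=(1+p/|B|)R$. If $2p^2A=0$, then every element of $2pA$ lies in $I$ and is orthogonal to $B$. Hence $p\lambda+I=-p\lambda+I$, and $\cN R=R$ on $\C[A]^{-1}$. In both cases \eqref{eq:BS} shows that $\cN H_l$ is the corresponding multiple of $H_l$ for all $l\geq1$. So (c) follows from \eqref{eq:rec}. In the first case we also get \eqref{eq:aniso}, because $c^2\nu p/|B|=p^{2\kappa-2}$.

(c)$\Rightarrow$(a). By \eqref{eq:rec} and Proposition~\ref{p:model}(iii), $\sN\sH_1$ is a linear combination of $\sH_1$, $\sH_2$ and $\sH_3$. The operator $\sH_l$ only connects vertices at distance $2l$, and $\sN$ does not move vertices. Therefore $\sN\sH_1=\theta\sH_1$ for a scalar $\theta$. Both operators are self-adjoint, so $\theta$ is real unless $\sH_1=0$. Taking adjoints gives $\sH_1\sN=\sN\sH_1$.

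(a)$\Rightarrow$(d). Suppose that (d) fails, and pick $0\neq\mu\in I$. We first find $x\in\C[A]^\eta$ with $[\cN,R]x\neq0$. If $\eta=1$, take $x=e_0$. By \eqref{eq:NR}, the coefficient of $e_\mu$ in $[\cN,R]x$ is $p/|B|$. If $\eta=-1$, choose $\lambda$ with $2p^2\lambda\neq0$, and take $x=e_\lambda-e_{-\lambda}$. The cosets $p\lambda+B$ and $-p\lambda+B$ are distinct, so the coefficient of $e_{p\lambda+\mu}$ in $[\cN,R]x$ is $p/|B|$.

By \eqref{eq:BS},
\begin{gather*}
c\,[\cN,H_1]\psi=p^{2\kappa-2}\sum_g\big([\cN,R]\psi(p^2\tau)\big)\big|g.
\end{gather*}
This sum has $p(p+1)$ terms, and we may assume that $g=1$ is one of them. Fix a transcendental $\tau$. By Lemma~\ref{l:interp} we can choose $\psi$ with $\psi(p^2\tau)=x$ and $\psi(p^2g\tau)=0$ for the other $g$. Then $[\cN,H_1]\psi\neq0$. Under the stated condition on the weight, $\psi$ can be a cusp form.
\end{proof}

Since $\cH_{m^2}\cH_{n^2}=\cH_{m^2n^2}$ for coprime $m$ and $n$ \cite[Theorem~4.12]{BCJ}, we get a global statement.

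\begin{Cor}
If $\eta=1$, the operators $\cH_{n^2}$, $n\geq1$, all commute on $M$ if and only if $L$ is a maximal even lattice.
\end{Cor}

The weight bound in Theorem~\ref{t:comm} is not meant to be optimal. For $\eta=1$, the Eisenstein series detects non-commutativity throughout its range of convergence.

\begin{Prop}\label{p:eis}
Let $\eta=1$, $\bar v=0$ and $v=\kappa>2$. If $A_p$ is isotropic, then $\cH_{p^2}$ and $\cH_{p^4}$ do not commute on holomorphic modular forms of weight $\kappa$.
\end{Prop}

\begin{proof}
Let $\psi$ be holomorphic with constant term $\sum x_\lambda e_\lambda$, where the sum is over isotropic $\lambda$. By \eqref{eq:H}, the constant term of $\cH_{p^2}\psi$ at an isotropic $\lambda$ is
\begin{gather*}
p^{2\kappa-2}\sum_{p\gamma=\lambda}x_\gamma+g(\lambda)x_\lambda+x_{p\lambda},\qquad g(\lambda)=p^{\kappa-1-d/2}\,\#\{y\in L/pL\mid q(\lambda+y)\in p\Z\}.
\end{gather*}
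By Ax's theorem \cite{Ax}, the number of zeros of a polynomial of degree at most $2$ on $\F_p^d$ is divisible by $p^{\lceil d/2\rceil-1}$. Hence $g(\lambda)$ lies in the ideal $(\sqrt p)$ of $\Z[\sqrt p]$.

Let $\psi$ be the Eisenstein series with constant term $e_0$ \cite[Section~1.2.3]{Br}, and let $0\neq\mu\in I$. By \eqref{eq:N}, the constant term of $[\cN,\cH_{p^2}]\psi$ at $\mu$ is $p/|B|$ times
\begin{gather*}
Y=p^{2\kappa-2}+g(0)-g(\mu)+|I|-1-\frac{|B|}p\big(1-1_{B^\perp}(\mu)\big).
\end{gather*}
We show that $Y\neq0$.

If $\mu\in B^\perp$, then $I+\mu=I$. So $p$ divides $|I|$, and $Y\equiv-1\bmod\sqrt p$. If $\mu\notin B^\perp$ and $|B|\geq p^3$, then $p$ divides $|I|$ by the Chevalley--Warning theorem, and again $Y\equiv-1\bmod\sqrt p$.

In the remaining case $B$ is a hyperbolic plane, so $|I|=2p-1$ and $n_0=d-2$. Choose $x\in L_1$ with $(\mu,x)\notin\Z$. Translating $y$ by $px$ adds a fixed non-zero constant to $q(\mu+y)\bmod p$, so the count in $g(\mu)$ is $p^{d-1}$. Therefore $g(0)-g(\mu)=c\sigma$, and $|c\sigma|\leq(p-1)p^{\kappa-1}$ by \eqref{eq:sigma}. This gives $Y\geq p^{\kappa-1}(p^{\kappa-1}-p+1)+p-2>0$.
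\end{proof}

\section{The structure of the Hecke algebra}\label{s:alg}

\subsection{Statement}

We use the invariants $n_j$, $\epsilon_j$, $a_j^\pm$, $r_j$ and $J$ of Section~\ref{s:watson}. Put $\delta_j^\pm=1$ if $a_{j+2}^\pm=a_j^\pm$, and $\delta_j^\pm=0$ otherwise. Equivalently, $\delta_j^\pm=1$ exactly when $n_{j+2}-n_j=\pm(\epsilon_{j+2}-\epsilon_j)$.

\begin{Def}\label{d:numbers}
Start with $k_{-1}=0$, $m_{-1}^+=1$ and $m_{-1}^-=m_0^+=m_0^-=0$. For $-1\leq j<J$, set
\begin{gather*}
k_{j+1}=k_j+m_j^++m_j^-,\qquad m_{j+2}^\pm=\begin{cases}m_j^\pm&\text{if }\delta_j^\pm=1,\\ k_{j+1}&\text{if }\delta_j^\pm=0,\end{cases}\\
D_j^\pm=k_j+m_j^\pm,\qquad y_j^\pm=\frac{r_j}{1+p^{\pm\epsilon_j}}-r_{j+1}+\delta_j^\mp\frac{r_{j+2}}{1+p^{\mp\epsilon_{j+2}}}.
\end{gather*}
Let $D=m_J^++m_J^-+m_{J+1}^++m_{J+1}^-$. Let $\phi_1,\dots,\phi_D$ be a list in which the polynomials $\zeta(1-\zeta)$, $1$, $\zeta$ and $1-\zeta$ occur $m_J^+$, $m_J^-$, $m_{J+1}^+$ and $m_{J+1}^-$ times respectively. Define
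\begin{gather*}
\fO=\big\{(f_{ik})\in\Mat_D(\C[\zeta])\ \big|\ \phi_i\text{ divides }f_{ik}\phi_k\text{ for all }i,k\big\}.
\end{gather*}
\end{Def}

\begin{Th}\label{t:structure}
For every even lattice $L$, every prime $p$ and every weight,
\begin{gather*}
\fH_p\cong\fO\times\prod_{\substack{-1\leq j<J,\ \pm\\ y_j^\pm>0}}\Mat_{D_j^\pm}(\C).
\end{gather*}
Factors of size zero are omitted. The factor $\fO$ is omitted exactly when $r_J=0$, that is, when $\eta=-1$ and $2G_J=0$.
\end{Th}

\subsection{Proof of the structure theorem}

Let $\fB_j$ be the algebra with unit $E_j$ generated by $t_j$ and $t_{j+1}$, and put $\fB=\fB_{-1}$. We first locate $\fH_p$ inside $\fB$.

\begin{lem}\label{l:corner}
We have $\fB_j=E_j\fB E_j\subseteq\fB$ for all $j\geq-1$, and $\fH_p\cong\pi\fB\pi$.
\end{lem}

\begin{proof}
By Proposition~\ref{p:quad}, $\fB_j$ contains $E_{j+1}$, and it is spanned by $E_j$ and the alternating words in $t_j$ and $t_{j+1}$. Multiply such a word by $E_{j+1}$ on both sides. Every letter $t_j$ then stands between two copies of $E_{j+1}$, and becomes $t_{j+2}$ by \eqref{eq:compress}. So $E_{j+1}\fB_jE_{j+1}=\fB_{j+1}$, and the first claim follows by induction.

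The algebra $\fB$ is generated by $\pi$ and $t_0$. So $\pi\fB\pi$ is generated by the elements $\pi t_0^i\pi$, and hence by $\pi t_0\pi$ and $\pi E_0\pi$. By Lemma~\ref{l:words} these are non-zero scalars times $\sH_1$ and $\sN$. Now apply Theorem~\ref{t:rec} and Proposition~\ref{p:model}(iii).
\end{proof}

\begin{lem}\label{l:rank}
At every edge, the projection $E_j$ has rank $r_j$ on $\cS^\eta$.
\end{lem}

\begin{proof}
Choose a basis $u_1,u_2$ of $\Lambda_j$ with $\Lambda_{j+1}=\langle u_1,pu_2\rangle$, such that one of the $u_i$ lies on the first coordinate axis. By \eqref{eq:incl}, $E_j=\Pi(L_{j+1},u_1)\Pi(L_j,u_2)$. After conjugating by some $\Omega_h$, we may assume that the two basis vectors are $(1,0)$ and $(0,p^j)$, up to order and signs. The image of $E_j$ in $\cS$ is then the space of functions on $L_{j+1}'/p^jL_j=G_j$, or on $L_j'/p^jL_{j+1}$. The second group is isomorphic to the Pontryagin dual of the first. In both cases the functions of parity $\eta$ form a space of dimension $r_j$.
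\end{proof}

For an idempotent $g\in\fB$, let $[g]$ be the isomorphism class of the right module $g\fB$. Addition of classes means direct sum. Recall that $[xx']=[x'x]$ whenever both products are idempotent. Put $f_j=E_j-E_{j+1}$.

\begin{lem}\label{l:two}
For $-1\leq j<J$, there are orthogonal projections $z_j^\pm\leq\pi_j^\pm$ in $\fB$ with $z_j^\pm E_{j+1}=0$, such that
\begin{gather*}
[\pi_j^\pm]=[z_j^\pm]+[f_{j+1}]+[\pi_{j+2}^\pm]+(1-\delta_j^\mp)[\pi_{j+2}^\mp],\\
[f_j]=[z_j^+]+[z_j^-]+[f_{j+1}]+(1-\delta_j^+)[\pi_{j+2}^+]+(1-\delta_j^-)[\pi_{j+2}^-].
\end{gather*}
Moreover, $z_j^\pm\neq0$ if and only if $y_j^\pm>0$.
\end{lem}

\begin{proof}
Let $g$ run over $f_{j+1}$, $\pi_{j+2}^+$ and $\pi_{j+2}^-$. These are mutually orthogonal projections with sum $E_{j+1}$. We have $t_{j+2}g=\theta_gg$, where $\theta_g$ is $0$, $a_{j+2}^+$ and $a_{j+2}^-$ respectively. By \eqref{eq:compress},
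\begin{gather}\label{eq:cg}
E_{j+1}\pi_j^\pm g=c_g^\pm g,\qquad c_g^\pm=\frac{\theta_g-a_j^\mp}{a_j^\pm-a_j^\mp},\qquad c_g^++c_g^-=1.
\end{gather}
The number $c_g^\pm$ vanishes exactly when $g=\pi_{j+2}^\mp$ and $\delta_j^\mp=1$. In that case $(\pi_j^\pm g)^*(\pi_j^\pm g)=0$, so $\pi_j^\pm g=0$, and we put $g^\pm=0$. Otherwise we put $g^\pm=\pi_j^\pm g\pi_j^\pm/c_g^\pm$. By \eqref{eq:cg}, this is a projection under $\pi_j^\pm$, and $[g^\pm]=[g]$.

In all cases $g^\pm g=\pi_j^\pm g$. If $g'\neq g$ is another of the three projections, then $g^\pm$ is orthogonal to both $g'$ and $(g')^\pm$. Therefore
\begin{gather*}
z_j^\pm=\pi_j^\pm-\sum_gg^\pm
\end{gather*}
is a projection that kills $E_{j+1}$, and the first formula holds.

Next, $(g^++g^-)g=g$, so we have a decomposition into mutually orthogonal projections
\begin{gather*}
f_j=z_j^++z_j^-+\sum_g(g^++g^--g).
\end{gather*}
If $c_g^+c_g^-=0$, then $g^++g^--g=0$. Otherwise the element $x=c_g^-\pi_j^+g-c_g^+\pi_j^-g$ satisfies
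\begin{gather*}
x^*x=c_g^+c_g^-\,g,\qquad xx^*=c_g^+c_g^-\,(g^++g^--g),
\end{gather*}
so that $[g^++g^--g]=[g]$. This proves the second formula.

Finally, all these operators preserve the functions supported on the $p+1$ edges with a given $\Lambda_{j+1}$. We compute ranks on this space. By Lemma~\ref{l:rank}, $E_i$ has rank $(p+1)r_i$. For $i=j$ and $i=j+2$, the operator $t_i$ has trace zero, since its diagonal blocks vanish. As $|a_i^+/a_i^-|=p^{\epsilon_i}$, the rank of $\pi_i^\pm$ is $(p+1)r_i/(1+p^{\pm\epsilon_i})$. So $z_j^\pm$ has rank $(p+1)y_j^\pm$, for every choice of $\Lambda_{j+1}$.
\end{proof}

It remains to identify the last algebra $\fB_J$. Let $\fD$ be the unital algebra freely generated by two idempotents $x$ and $y$. We recall its standard description. The element $\zeta=(x-y)^2$ is central, and $1,x,y,xy$ span $\fD$ over $\C[\zeta]$. The assignment
\begin{gather*}
x\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad y\mapsto\begin{pmatrix}1-\zeta&\zeta(1-\zeta)\\1&\zeta\end{pmatrix}
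\end{gather*}
sends these four elements to matrices that are linearly independent over $\C[\zeta]$. It identifies $\fD$ with the matrices in $\Mat_2(\C[\zeta])$ whose upper right entry is divisible by $\zeta(1-\zeta)$.

The right modules $x\fD$, $(1-x)\fD$, $y\fD$ and $(1-y)\fD$ are then isomorphic to the modules of row vectors $U_\phi=(\C[\zeta],\phi\,\C[\zeta])$, with $\phi=\zeta(1-\zeta)$, $1$, $\zeta$ and $1-\zeta$ respectively. Over $\C(\zeta)$ a homomorphism between two of them is a scalar, so
\begin{gather}\label{eq:hom}
\mathrm{Hom}_\fD(U_\phi,U_{\phi'})=\{f\in\C[\zeta]\mid\phi'\text{ divides }f\phi\}.
\end{gather}

\begin{lem}\label{l:last}
If $r_J=0$, then $\fB_J=0$. Otherwise $x\mapsto\pi_J^+$, $y\mapsto\pi_{J+1}^+$ defines an isomorphism $\fD\to\fB_J$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{l:rank}. Suppose that $r_J\neq0$. Since $E_J=E_{J+1}$, both $t_J$ and $t_{J+1}$ are invertible in $\fB_J$. So every alternating word in them is non-zero. Such a word only connects two edges that are joined by a non-backtracking path whose length and type are given by the word. In a tree, different words therefore have disjoint supports, and they are linearly independent. These words, including the empty one, are the images of a spanning set of $\fD$. Hence the surjection $\fD\to\fB_J$ is injective.
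\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
We claim that for $-1\leq j\leq J$,
\begin{gather}\label{eq:induct}
[\pi]=\sum_{i<j}\sum_\pm D_i^\pm[z_i^\pm]+k_j[f_j]+\sum_\pm\big(m_j^\pm[\pi_j^\pm]+m_{j+1}^\pm[\pi_{j+1}^\pm]\big).
\end{gather}
For $j=-1$ this is the definition of $\pi$. To pass from $j$ to $j+1$, substitute the formulae of Lemma~\ref{l:two} for $[f_j]$ and $[\pi_j^\pm]$. The coefficient of $[z_j^\pm]$ becomes $k_j+m_j^\pm$, and that of $[f_{j+1}]$ becomes $k_{j+1}$. The coefficient of $[\pi_{j+2}^\pm]$ becomes
\begin{gather*}
m_j^\pm+(1-\delta_j^\pm)(m_j^\mp+k_j)=m_{j+2}^\pm.
\end{gather*}
This proves the claim. Take $j=J$, where $f_J=0$.

By Lemma~\ref{l:corner}, $\fH_p\cong\mathrm{End}_\fB(\pi\fB)$, and $\mathrm{Hom}_\fB(g\fB,g'\fB)=g'\fB g$ for idempotents $g$ and $g'$. The projection $z=z_j^\pm$ satisfies $zt_j=a_j^\pm z$ and $zt_{j+1}=0$. So for every idempotent $g\leq E_j$,
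\begin{gather*}
z\fB g=z\fB_jg=\C zg,
\end{gather*}
and similarly $g\fB z=\C gz$. Thus each non-zero $z_j^\pm\fB$ has endomorphism algebra $\C$, and has no non-zero homomorphism to or from any of the other modules in \eqref{eq:induct}. These modules contribute the factors $\Mat_{D_j^\pm}(\C)$.

The remaining summands belong to $\pi_J^\pm$ and $\pi_{J+1}^\pm$. Homomorphisms between them are computed in $E_J\fB E_J=\fB_J$. By Lemma~\ref{l:last} and \eqref{eq:hom}, their direct sum has endomorphism algebra $\fO$ if $r_J\neq0$, and vanishes otherwise.
\end{proof}

\subsection{Consequences}

\begin{Cor}\label{c:simple}
Every simple $\fH_p$-module has dimension at most $D$, and $D\leq2^{J+1}$. If $r_J\neq0$, which is automatic for $\eta=1$, then all but finitely many simple modules have dimension exactly $D$. In that case a simple module of dimension $D$ occurs in the holomorphic cusp forms of every sufficiently large weight with the given $\eta$.
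\end{Cor}

\begin{proof}
The algebra $\fO$ is free of rank $D^2$ over its centre $\C[\zeta]$. So $\zeta$ acts on a simple $\fO$-module by a scalar $\zeta_0$. The quotient $\fO/(\zeta-\zeta_0)$ has dimension $D^2$, and it is $\Mat_D(\C)$ if $\zeta_0\neq0,1$. This proves the claims about dimensions for the factor $\fO$.

If $J=-1$, then $D=1$ and there are no other factors. Let $J\geq0$. Since $n_{J+1}>n_{J-1}$, at least one of $\delta_{J-1}^\pm$ is zero. Hence $D_j^\pm\leq k_{j+1}\leq k_J\leq D$.

Definition~\ref{d:numbers} gives $m_{j+1}^\pm\leq k_j$ for $-1\leq j\leq J$. So $k_{j+2}\leq k_{j+1}+2k_j$, which means that $k_{j+1}+k_{j+2}\leq2(k_j+k_{j+1})$. As $k_{-1}+k_0=1$, we get
\begin{gather}\label{eq:bound}
D\leq2(k_{J-1}+k_J)\leq2^{J+1}.
\end{gather}

On cusp forms the operators $H_l$ are self-adjoint for the Petersson product \cite[Theorem~5.6]{BS}. So the cusp forms of a given weight form a semisimple module. By Proposition~\ref{p:model}(iii), the element $\zeta(1-\zeta)\in\fO$ acts non-trivially on this module when the weight is large. Hence some simple summand is an $\fO$-module with $\zeta_0\neq0,1$.
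\end{proof}

In particular, suppose that $\eta=1$ and $A_p$ is isotropic. Then $D\geq2$ by Theorem~\ref{t:comm}. So simultaneous eigenforms of the normalized operators $H_l$ realize only finitely many systems of eigenvalues, even when all weights with $\eta=1$ are taken together.

\begin{Rem}
Definition~\ref{d:numbers} and Remark~\ref{r:odd} give the following examples.
\begin{itemize}\itemsep=0pt
\item If all the $\delta_j^\pm$ with $j<J$ vanish, then equality holds in \eqref{eq:bound}. For odd $p$ this happens when the Jordan components of scales $p,\dots,p^n$ all have rank at least $3$, where $p^n$ is the exponent of $A_p$. Then $D=2^n$. An example is $L=E_8(p)\oplus\dots\oplus E_8(p^n)$.
\item If $p$ is odd and $A_p\cong\Z/p^n\Z$ with $n\geq1$, then the only vanishing $\delta_j^\pm$ is one of the two with $j=J-1$. One finds $k_j=\lfloor j/2\rfloor+1$ and $D=\lfloor n/2\rfloor+1$. This covers Jacobi forms whose index is exactly divisible by $p^n$.
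\item If $L$ is the hyperbolic plane rescaled by $p$ and $\eta=1$, then $J=0$ and $\fH_p\cong\fD\times\C$.
\end{itemize}
We do not determine the multiplicities of the simple modules in a fixed space of cusp forms.
\end{Rem}

The coefficients of \eqref{eq:rec} need not commute. Our last result shows that the classical recursion nevertheless holds eventually, with a central coefficient. If $J=-1$ then $B=0$, and this is already contained in \eqref{eq:aniso}.

\begin{Cor}\label{c:central}
Let $J\geq0$. There is a central element $\mathcal C\in\fH_p$ such that
\begin{gather*}
T^{\rm(BS)}_{p^{2l+2}}=\mathcal C\,T^{\rm(BS)}_{p^{2l}}-p^{2\kappa-2}\,T^{\rm(BS)}_{p^{2l-2}}\qquad\text{for all }l\geq J+2.
\end{gather*}
\end{Cor}

\begin{proof}
By \eqref{eq:compress} we have $t_0s_0t_0=t_0t_1t_0$, and for $i\geq1$,
\begin{gather*}
t_j(t_{j+1}t_j)^i=t_j\cdot t_{j+1}(t_{j+2}t_{j+1})^{i-1}\cdot t_j.
\end{gather*}
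Apply this repeatedly in Lemma~\ref{l:words}. For $l\geq J+1$ we obtain
\begin{gather*}
\sH_l=Y(t_Jt_{J+1})^{l-J-1}Y',\qquad Y=(p+1)\pi t_0\cdots t_{J-1}E_J,\qquad Y'=t_J\cdots t_0\pi.
\end{gather*}
If $r_J=0$, these operators vanish and there is nothing to prove.

Otherwise, view $t_Jt_{J+1}$ as an element of $\fD\subset\Mat_2(\C[\zeta])$. Its determinant is $\nu_J\nu_{J+1}=p^{2-d}$. Let $C(\zeta)$ be its trace, and let $C_0\in\fH_p$ be the scalar matrix $C(\zeta)$ in the factor $\fO$. By \eqref{eq:induct}, $\pi\fB E_J$ is a direct sum of right ideals of $\fB_J$, on which $C_0$ acts as multiplication by $C(\zeta)$. So $C_0Y=YC(\zeta)$. The Cayley--Hamilton identity now gives $\sH_{l+1}=C_0\sH_l-p^{2-d}\sH_{l-1}$ for $l\geq J+2$. Take $\mathcal C=cC_0$, and note that $c^2p^{2-d}=p^{2\kappa-2}$.
\end{proof}

\appendix

\section{Derivation of Proposition~\ref{p:quad}}\label{a:der}

The computation is the same for all primes. We carry it out on $\cS$, and the result follows by restriction to $\cS^\eta$.

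\begin{proof}
Fix $\Lambda_{j+1}$, and write $Q=Q_j$, $n=n_j$ and $\chi(s)=\e(s/p)$. The plane $\Lambda_{j+1}/p\Lambda_{j+1}$ has the symplectic form $[u,u']=p^{-j-1}\det(u,u')\bmod p$. The $p+1$ edges with this $\Lambda_{j+1}$ correspond to the lines $\ell=\F_pu$ in the plane, through $\Lambda_j=\Lambda_{j+1}+\Z u/p$. Let $\Pi_\ell=P(L_j,\Lambda_j)$. On functions supported on these edges, $t_j$ is the block matrix with zero diagonal and off-diagonal entries $\Pi_\ell\Pi_{\ell'}$.

All the $\Pi_\ell$ have image in $\cS'=P(L_j,\Lambda_{j+1})\cS$. For $x\in L_j$ and $u\in\Lambda_{j+1}$, the operator $w_u(x)=W(x\otimes u/p)$ preserves $\cS'$. By \eqref{eq:heis}, its restriction to $\cS'$ depends only on $x\bmod pL_j$ and $u\bmod p\Lambda_{j+1}$. It is multiplicative in $x$ and satisfies
\begin{gather}
w_u(x)w_{u'}(x)=\chi\big([u,u']Q(x)\big)w_{u+u'}(x),\label{eq:w1}\\
w_u(x)w_{u'}(y)=\chi\big([u,u']\,p^j(x,y)\big)w_{u'}(y)w_u(x).\label{eq:w2}
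\end{gather}
On $\cS'$, the projection $\Pi_\ell$ is the average of $w_u(x)$ over $x$, for any $0\neq u\in\ell$.

Let $x\in pL_{j+1}$. Then $w_u(x)$ commutes with every $w_{u'}(y)$ by \eqref{eq:w2}, and it is multiplicative in $u$ by \eqref{eq:w1}. If $\ell\neq\ell'$, it fixes the image of $\Pi_\ell\Pi_{\ell'}$ when $u\in\ell$ and when $u\in\ell'$, and hence for all $u$. The common fixed space of these $w_u(x)$ is $\cS''=P(L_{j+1},\Lambda_{j+1})\cS$. So $P_{j+1}t_j=t_j$. Taking adjoints, we get $t_j=E_jt_jE_j$.

We may now work on $\cS''$, where $w_u(x)$ depends only on the class of $x$ in $V_j$. Let $\ell=\F_pu$, and choose $u'$ with $[u,u']=1$. The lines other than $\ell$ are $\ell_s=\F_p(su+u')$ with $s\in\F_p$. By \eqref{eq:w1},
\begin{gather}\label{eq:line}
\Pi_\ell\Pi_{\ell_s}=p^{-n}\sum_{x\in V_j}\chi(-sQ(x))\,\Pi_\ell\,w_{u'}(x).
\end{gather}

{\bf Off-diagonal entries.} Every line other than $\ell$ is $\ell_0$ for some choice of $u'$. Since $w_{u'}(x)\Pi_{\ell_0}=\Pi_{\ell_0}$, equations \eqref{eq:line} and \eqref{eq:sigma} show that the $(\ell,\ell_0)$ entry of $t_j^2$ is
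\begin{gather*}
\sum_{s\neq0}\Pi_\ell\Pi_{\ell_s}\Pi_{\ell_0}=p^{-n}\sum_{s\neq0}\sum_{x\in V_j}\chi(-sQ(x))\,\Pi_\ell\Pi_{\ell_0}=\sigma_j\,\Pi_\ell\Pi_{\ell_0}.
\end{gather*}

{\bf Diagonal entries.} By \eqref{eq:line}, the $(\ell,\ell)$ entry of $t_j^2$ is
\begin{gather*}
\sum_{s\in\F_p}\Pi_\ell\Pi_{\ell_s}\Pi_\ell=p^{1-n}\sum_{\substack{x\in V_j\\ Q(x)=0}}\Pi_\ell\,w_{u'}(x)\,\Pi_\ell.
\end{gather*}
By \eqref{eq:w2}, a term vanishes unless $x$ is orthogonal to all of $V_j$. The only isotropic vector with this property is $0$. So the entry is $\nu_j\Pi_\ell$.

Together these give $t_j^2=\sigma_jt_j+\nu_jE_j$.
\end{proof}

\end{document}
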